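\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\gothg}{{\mathfrak g}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp criteria for singularities]{Sharp criteria for infinite-time singularities in the Yang-Mills flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
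We obtain optimal forms of Waldron's theorems on the four-dimensional Yang-Mills flow with controlled self-dual curvature. Every solution satisfies $\|F(t)\|_\infty\le C_\epsilon\exp\big((2\sqrt3+\epsilon)\int_0^t\|F^+\|_\infty\big)$. If $\limsup t\|F^+(t)\|_\infty$ is less than $\sqrt3/6$ the flow converges smoothly, and if it is less than $\sqrt3/8$ the convergence is exponential. No cohomological hypothesis is needed, and all three constants are sharp. For a simple structure group, we then show that an instanton is the Uhlenbeck limit of a bubbling solution of low self-dual energy if and only if its self-dual second cohomology is nonzero, in which case any number of bubbles can form.
\end{abstract}

\maketitle

\section*{Introduction.}

Fix a closed, connected, oriented Riemannian four-manifold $M$ and a vector bundle $E\to M$ with compact structure group $G\subset U(n)$. We study the behavior, as $t\to\infty$, of connections on $E$ evolving by the \emph{Yang-Mills flow}
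$$\frac{\partial A}{\partial t}=-D_A^*F_A.$$
Up to a topological constant, the functional which this flow decreases is the \emph{self-dual energy} $\int_M|F_A^+|^2\,dV$. Its zeros, the anti-self-dual connections, will be called \emph{instantons}.

Struwe \cite{struwe} constructed weak solutions, which could in principle lose energy at isolated points. Waldron \cite{instantons} showed that such bubbling is governed by the self-dual curvature, in two ways. First, the concentration of the full curvature is controlled by $\int\|F^+\|_\infty\,dt$, with inexplicit constants depending on the total energy (\cite{instantons}, Theorem 2.5). Second, if the self-dual energy is small and some Uhlenbeck limit $A_\infty$ is an instanton with $H^{2+}_{A_\infty}=0$, then the flow converges smoothly and exponentially (\cite{instantons}, Theorem 3.7 and Corollary 3.8). He later excluded finite-time singularities altogether \cite{lte}. The first result was carried over to special holonomy by Oliveira and Waldron \cite{ow}. Dayaprema and Waldron \cite{gap}, \cite{ale} proved convergence under explicit energy bounds on $S^4$ and on ALE gravitational instantons, where $H^{2+}$ vanishes for every instanton.

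Bubbling at infinite time does occur. It was found in the equivariant setting by Schlatter, Struwe and Tahvildar-Zadeh \cite{sstz}, and on $\R^4$, at an exponential rate, by Sire, Wei and Zheng \cite{swz}. For holomorphic data on K\"ahler surfaces it is described algebraically by Daskalopoulos and Wentworth \cite{dw}. These works do not decide which instantons on a general four-manifold arise as limits of bubbling solutions, nor how fast $F^+$ must decay in order to prevent bubbling.

We answer both questions. The norm on the Lie algebra is $|X|^2=-\Tr X^2$. Theorem \ref{growth} (p.~\pageref{growth}) states that every solution satisfies
$$\|F(t)\|_\infty\le C_\epsilon\exp\Big((2\sqrt3+\epsilon)\int_0^t\|F^+\|_\infty\,ds\Big).$$
The exponent is independent of the manifold, the group and the energy. Theorem \ref{thresholds} (p.~\pageref{thresholds}) states that the flow converges smoothly if $\limsup t\|F^+(t)\|_\infty<\sqrt3/6$, and exponentially if this limit is below $\sqrt3/8$. None of the three constants can be improved (Corollary \ref{sharp}).

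Theorem \ref{bubbling} (p.~\pageref{bubbling}) is the converse of Waldron's convergence theorem. Let $G$ be simple, and let $A_\infty$ be \emph{any} instanton with $H^{2+}_{A_\infty}\ne0$, for any metric. Then for each $m\ge1$ there is a solution with $\|F^+(t)\|_\infty=O(1/t)$ which forms exactly $m$ bubbles and has Uhlenbeck limit $A_\infty$. The connection $A_\infty$ may be reducible, and nothing is assumed about the moduli space near it. The condition $H^{2+}_{A_\infty}=0$ is therefore necessary as well as sufficient (Corollary \ref{iff}).

Several ideas come from earlier work. The stress-energy identity is Waldron's \cite{instantons}, \cite{lte}. We treat $|F|^{1/2}$ as a subsolution of the Yamabe equation, following Gursky, Kelleher and Streets \cite{gks}. The pairing between a small instanton and $H^{2+}$ is the leading term of the gluing obstruction of Taubes \cite{taubes} and Donaldson \cite{don86}. Producing a slow solution from a critical direction of the leading part of a reduced functional is the method of Adams and Simon \cite{as}, applied to flows in \cite{ccr} (see also \cite{ch}). Here the reduced functional lives at the boundary of the moduli space.

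\subsection*{Note on constants and norms}
The letters $C$ and $c$ denote positive constants, independent of time, which may change from line to line. The constant $C_M$ depends only on the geometry of $M$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\LA\cdot,\cdot\RA$ for the pointwise inner product.

\section{Preliminaries}

\subsection{Norms and commutators}
Forms are normed so that $|dx^1\wedge dx^2|=1$ on $\R^4$. Ge, Xu, You and Zhou (\cite{ge}, Theorem 1.1) proved that skew-Hermitian matrices $a_i$ satisfy
$$\sum_{i,j}|[a_i,a_j]|^2\le\frac43\Big(\sum_i|a_i|^2\Big)^2.$$
(For $\mathfrak{su}(2)$ this is elementary.) Thus $|a\wedge a|^2\le\frac23|a|^4$ for a $\gothg$-valued one-form $a$. Since $\Tr(a\wedge a\wedge a\wedge a)=0$, the two halves of $a\wedge a$ have equal norm, and so
\begin{equation}\label{comm}
|(a\wedge a)^\pm|\le\frac{|a|^2}{\sqrt3}.
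\end{equation}

\subsection{Evolution of curvature}
A \emph{solution} will mean a smooth solution of the flow on $M\times[0,\infty)$. By \cite{lte}, every smooth initial connection gives one. We use the following identities from \cite{instantons}, \S\S1--2 and \cite{lte}, \S2. First,
$$D^*F=2D^*F^+,\qquad \frac{d}{dt}\|F^+\|^2=-\|D^*F\|^2.$$
Next, $\partial_tF^+_{ij}=\nabla^k\nabla_kF^+_{ij}+2[F^+_{ik},F^+_{kj}]+Rm\#F^+$. The quadratic term equals $-2\sum_ka^k\wedge a^k$, where $a^k=\iota_{e_k}F^+$ and $\sum_k|a^k|^2=2|F^+|^2$. Writing $\Delta=\nabla^k\nabla_k$, we obtain from (\ref{comm})
\begin{equation}\label{bochner}
\frac12(\partial_t-\Delta)|F^+|^2\le-|\nabla F^+|^2+\frac4{\sqrt3}|F^+|^3+C_M|F^+|^2.
\end{equation}
The same holds for $F^-$, and $C_M=0$ on flat space. Finally, for a fixed function $\varphi$,
\begin{equation}\label{stress}
\frac12\frac d{dt}\int\varphi|F|^2+\int\varphi|D^*F|^2=\int\LA\iota_{\nabla\varphi}F,D^*F\RA=\int S_{ij}\nabla^i\nabla^j\varphi.
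\end{equation}
The stress-energy tensor $S$ is trace-free, and on a unit vector $e$ it satisfies
\begin{equation}\label{sbound}
|S(e,e)|=2|\LA\iota_eF^+,\iota_eF^-\RA|\le|F^+||F^-|.
\end{equation}

\subsection{Regularity and compactness}\label{compactness}
An \emph{Uhlenbeck limit} of a solution is a smooth connection on a bundle over $M$ to which $A(t_j)$ converges, for some $t_j\to\infty$, smoothly modulo gauge away from finitely many points. We quote three facts from \cite{instantons}.

\begin{itemize}
\item[(R1)] (Lemma 3.1.) There are $\epsilon_0,R_0>0$ such that if $R<R_0$ and $\int_{B_R(x)}|F|^2<\epsilon_0$ throughout $[t-R^2,t]$, then $|F(x,t)|\le CR^{-2}$.
\item[(R2)] (Proposition 3.2.) If $\|F(t)\|_\infty$ is bounded, then for each $k$ and all large $t$ we have $\|\nabla^{(k)}D^*F(t)\|_\infty^2\le C_k\int_{t-1}^t\|D^*F\|^2ds$.
\item[(R3)] (Proposition 2.3, Theorem 3.5.) There is a universal $\delta>0$ such that if $\|F^+(0)\|<\delta$, then $\|F^+(t)\|_\infty$ is bounded and every sequence $t_j\to\infty$ has a subsequence with an Uhlenbeck limit.
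\end{itemize}

An \emph{ideal instanton} on $\R^4$ is a pair $(B,\nu)$, where $B$ is an instanton of finite energy and
$$\nu=|F_B|^2dx+8\pi^2\sum\delta_{p_l}$$
for finitely many points $p_l$, not necessarily distinct. Since $B$ extends to $S^4$ \cite{uhlrem}, we have $|F_B|=O(|x|^{-4})$ and $\nu(\R^4)\in8\pi^2\mathbb Z$.

Suppose that $B_n$ are connections of bounded energy on domains exhausting $\R^4$, that the metrics converge smoothly to the Euclidean one, and that $\|F_{B_n}^+\|_\infty\to0$. Then a subsequence converges to an ideal instanton, in the sense that $|F_{B_n}|^2dV\rightharpoonup\nu$ on compact sets and $|F_{B_n}|\to|F_B|$ in $L^2_{loc}$ away from the $p_l$. This is Uhlenbeck's compactness theorem (\cite{uhllp}; \cite{dk}, \S4.4). The error $F^+_{B_n}$ is harmless: in Coulomb gauge on a ball of small energy, the equations $d^*B_n=0$ and $d^+B_n+(B_n\wedge B_n)^+=F^+_{B_n}$ still give strong interior $L^p_1$ convergence.

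\subsection{The deformation operator}
For a connection $A$, let
$$\cD_A=(\sqrt2D_A^+,D_A^*):\Omega^1(\gothg_E)\to\Omega^{2+}(\gothg_E)\oplus\Omega^0(\gothg_E).$$
The Weitzenb\"ock formulae read $\cD_A\cD_A^*=\nabla^*\nabla+F_A^+\#+Rm\#$ and $\cD_A^*\cD_A=\nabla^*\nabla+F_A^-\#+Rm\#$. With the Kato and Sobolev inequalities they give
\begin{align}
\|\Upsilon\|_4+\|\nabla_A\Upsilon\|&\le C\big(\|\cD_A^*\Upsilon\|+(1+\|F_A^+\|_\infty)^{1/2}\|\Upsilon\|\big),\label{sob2}\\
\|a\|_4+\|\nabla_Aa\|&\le C\big(\|\cD_Aa\|+(1+\|F_A\|_\infty)^{1/2}\|a\|\big).\label{sob1}
\end{align}
We define a pointwise bilinear map $Q$ by $\cD_{A+\alpha}a=\cD_Aa+Q(\alpha,a)$. If $A$ is an instanton, then $\ker\cD_A=H^1_A$ and $\ker\cD_A^*=H^{2+}_A\oplus H^0_A$, where
$$H^{2+}_A=\{\omega\in\Omega^{2+}(\gothg_E)\mid D_A^*\omega=0\}.$$

\section{Growth of the curvature}

\subsection{Estimates on instantons}
On $\R^4$, put $r=|x|$ and
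$$\psi=\frac1{1+r^2},\qquad w=\psi''-\frac{\psi'}r=8r^2\psi^3=-r^2\Delta\psi.$$

\begin{lemma}\label{green}
A finite-energy instanton $B$ on $\R^4$ satisfies
\begin{equation}\label{greenineq}
|F_B(y)|\le\frac{\sqrt3}{4\pi^2}\int\frac{|F_B(x)|^2}{|x-y|^2}\,dx
\end{equation}
for all $y$, and
\begin{equation}\label{moment}
\int w|F_B|\,dx\le\sqrt3\int(1-\psi)|F_B|^2dx.
\end{equation}
\end{lemma}

\begin{proof}
Define $u\ge0$ by $|F_B|=4\sqrt3\,u^2$. Combining (\ref{bochner}) with the refined Kato inequality $|\nabla F_B|^2\ge\frac32|d|F_B||^2$ (\cite{rade}; \cite{gks}, \S2.2) gives
$$\Delta u+8u^3\ge0$$
where $u>0$, hence everywhere as distributions. To prove (\ref{greenineq}), we may translate and dilate so that $y=0$ and $u(0)=1$. We test against $\psi^2/r^2$, whose Laplacian is $24\psi^4-4\pi^2\delta_0$. Since $r^2\psi=1-\psi$, this gives
$$4\pi^2\le\int\big(24(1-\psi)\psi^3u+8\psi^2u^3\big)\frac{dx}{r^2}.$$
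For fixed $\psi\in(0,1]$, the function $24(1-\psi)\psi^3u+8\psi^2u^3-6u^4$ of $u\ge0$ has derivative
$$24(\psi-u)\big(u^2+\psi(1-\psi)u+\psi^2(1-\psi)\big),$$
so it is largest at $u=\psi$. Therefore
$$4\pi^2\le6\int u^4\frac{dx}{r^2}+\int(18\psi^4-16\psi^5)\frac{dx}{r^2}=6\int u^4\frac{dx}{r^2}+2\pi^2.$$
Thus $\int u^4r^{-2}dx\ge\pi^2/3$, which is (\ref{greenineq}).

The proof applies equally to self-dual connections, in particular to the pullback of $B$ under $x\mapsto x/|x|^2$. In terms of $B$, the resulting inequality is
$$|y|^2|F_B(y)|\le\frac{\sqrt3}{4\pi^2}\int\frac{|x|^2|F_B(x)|^2}{|x-y|^2}\,dx.$$
Multiply by $-\Delta\psi(y)>0$ and integrate in $y$. The left side becomes $\int w|F_B|$. By Green's formula the right side becomes $\sqrt3\int\psi r^2|F_B|^2$, and (\ref{moment}) follows.
\end{proof}

\begin{lemma}\label{ideal}
Given $a>\sqrt3$, there exists $0<\eta<1$ such that every ideal instanton with $\int(1-\psi)\,d\nu=\eta$ satisfies
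$$\int w|F_B|\,dx<a\int\psi(1-\psi)\,d\nu.$$
\end{lemma}

\begin{proof}
Let $\tau>0$. The set $\{r\ge\tau/2\}$ has $\nu$-measure at most $C_\tau\eta$. For small $\eta$ it contains no atoms, and $\epsilon$-regularity on $S^4$ gives $|F_B|\le C_\tau\sqrt\eta\,\psi^2\le C_\tau\sqrt\eta\,w$ on $\{r\ge\tau\}$. By (\ref{moment}), $\nu\{r\ge\tau\}\le C_\tau\eta^{3/2}$. Since $1-\psi\le\tau^2$ on $\{r\le\tau\}$, we get
$$\int\psi(1-\psi)\,d\nu=\eta-\int(1-\psi)^2d\nu\ge\eta\big(1-\tau^2-C_\tau\sqrt\eta\big).$$
Choose $\tau$ and then $\eta$ so that the right side exceeds $\sqrt3\eta/a$, and apply (\ref{moment}) once more.
\end{proof}

\subsection{The growth estimate}

\begin{thm}\label{growth}
Given $\epsilon,K_0>0$, there is a constant $C=C(M,G,K_0,\epsilon)$ as follows. Every solution of the Yang-Mills flow on $M$ with $\|F(0)\|_\infty\le K_0$ satisfies
$$\|F(t)\|_\infty\le C\exp\Big((2\sqrt3+\epsilon)\int_0^t\|F^+(s)\|_\infty\,ds\Big)\qquad(t\ge0).$$
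\end{thm}

\begin{proof}
Put
$$K(t)=\|F^+(t)\|_\infty,\qquad a=\sqrt3+\frac\epsilon2,\qquad\rho(t)=\exp\Big(-a\int_0^tK\,ds\Big).$$
Once $K$ vanishes the solution is stationary, so we consider only times at which $K>0$. By (\ref{bochner}) and the maximum principle, $K'\le\frac4{\sqrt3}K^2+C_MK$ almost everywhere. This is at most $2aK^2$ whenever $K\ge C_M$, and hence
$$K\rho^2\le\max(K_0,C_M).$$

Consider any sequence of solutions $A_n$ as in the statement, together with points $x_n$, times $t_n$, and numbers $s_n\to0$. Dilate $A_n(t_n)$ in normal coordinates at $x_n$, so that the length $R_n=s_n\rho_n(t_n)$ becomes $1$. The energies are at most $K_0^2\mathrm{Vol}(M)$, and the self-dual curvatures are $O(s_n^2)$. By \S\ref{compactness}, a subsequence converges to an ideal instanton, which we call a \emph{blowup limit}.

Fix a cutoff $\chi(r)$, equal to $1$ near $r=0$ and supported within the injectivity radius. Let $\psi_{x,R}=\chi(r)\psi(r/R)$, where $r=d(x,\cdot)$, and take $\eta$ from Lemma \ref{ideal}. We claim that for each $j\ge1$ there is $c_j>0$ such that
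\begin{equation}\label{level}
\int\psi_{x,c_j\rho(t)}|F(t)|^2<8\pi^2j-\eta
\end{equation}
for all of our solutions and all $x$ and $t$. Observe that (\ref{level}) forces every blowup limit to have mass at most $8\pi^2(j-1)$, because the weight tends to $1$ after dilation and the mass lies in $8\pi^2\mathbb Z$.

For large $j$ the claim follows from the energy bound. Suppose that it holds for $j+1$ and fails for $j$. At $t=0$ the left side of (\ref{level}) is $O(c_j^2)$. So there are $s_n\to0$ and solutions $A_n$ for which (\ref{level}), with $s_n$ in place of $c_j$, becomes an equality for the first time at some $x_n$ and $t_n>0$. Let $(B,\nu)$ be a corresponding blowup limit. As $\psi$ vanishes at infinity, $\int\psi\,d\nu=8\pi^2j-\eta$. The mass of $\nu$ is at most $8\pi^2j$, so it equals $8\pi^2j$, and
$$\int(1-\psi)\,d\nu=\eta.$$
On the support of $\chi$ we have, modulo multiples of the metric,
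$$\nabla^2\psi_{x,R}=R^{-2}w(r/R)\,dr\otimes dr+O\Big(\frac{R^2}{R^2+r^2}\Big),$$
and the error tends to zero in $L^2$ as $R\to0$. Also $R\partial_R\psi_{x,R}=2(1-\psi(r/R))\psi_{x,R}$. At time $t_n$ the left side of (\ref{level}) has nonnegative derivative. We compute it by (\ref{stress}) and (\ref{sbound}), and divide by $2K(t_n)$, to obtain
$$a\int\big(1-\psi(r/R_n)\big)\psi_{x_n,R_n}|F|^2\le\int_{\operatorname{supp}\chi}R_n^{-2}w(r/R_n)|F|+o(1).$$
After dilation, $|F|$ converges to $|F_B|$ weakly in $L^2$, and $w\in L^2(\R^4)$. Hence $a\int\psi(1-\psi)\,d\nu\le\int w|F_B|$, contrary to Lemma \ref{ideal}. The claim follows by downward induction.

By the case $j=1$, every blowup limit is trivial. Consequently there is $c_0>0$ such that, at each time $t$, every ball of radius $c_0\rho(t)$ has energy less than $\epsilon_0$. Since $\rho$ is decreasing and $\rho\le1$, (R1) gives $\|F(t)\|_\infty\le C\rho(t)^{-2}$ for $t\ge c_0^2$. If $c_0$ is small, the maximum principle gives $\|F(t)\|_\infty\le2K_0$ for $t\le c_0^2$.
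\end{proof}

\section{Thresholds for convergence}

\begin{thm}\label{thresholds}
Let $A(t)$ be a solution of the Yang-Mills flow on $M$, and put
$$\Lambda=\limsup_{t\to\infty}\,t\,\|F^+(t)\|_\infty.$$
\begin{itemize}
\item[(a)] If $\Lambda<\sqrt3/6$, then $A(t)$ converges in $C^\infty(M)$ to an instanton $A_\infty$ on $E$.
\item[(b)] If $\Lambda<\sqrt3/8$, then the convergence is exponential in every $C^k$ norm.
\end{itemize}
\end{thm}

\begin{proof}
Write
$$v(t)=\|D^*F(t)\|,\qquad f(t)=\|F^+(t)\|^2=\int_t^\infty v^2ds,\qquad\ell(t)=\int_t^\infty v\,ds.$$
Then $f=O(t^{-2})$, and the Cauchy-Schwarz inequality on dyadic intervals gives $\ell=O(t^{-1/2})$.

(a) By Theorem \ref{growth}, $\|F(t)\|_\infty=o(t)$. Let $\varphi$ be a cutoff for $B_R(x)\subset B_{2R}(x)$. The first equality in (\ref{stress}), applied to $\varphi^2$, gives for $t\ge t_0$
$$\|\varphi F(t)\|\le\|\varphi F(t_0)\|+CR^{-1}\ell(t_0).$$
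With $R=Nt_0^{-1/2}$, the right side is at most $CN^2t_0^{-1}\|F(t_0)\|_\infty+C/N$. We make this less than $\sqrt{\epsilon_0}$ by choosing first $N$ and then $t_0$ large. By (R1), the curvature is bounded for all time. Now (R2) gives
\begin{equation}\label{length}
\int_t^{2t}\|\nabla^{(k)}D^*F\|_\infty\,ds\le C_k\big(tf(t-1)\big)^{1/2}=O(t^{-1/2}).
\end{equation}
Summing over dyadic intervals, and using induction on $k$ to pass to a fixed reference connection, we see that $A(t)$ converges smoothly. The limit $A_\infty$ is an instanton, and $b=A(t)-A_\infty$ satisfies
$$\|b\|\le\ell,\qquad\|b\|_\infty\le Ct^{-1/2}.$$

(b) Decompose $F^+=\omega+\phi$, with $\omega\in H^{2+}_{A_\infty}$ and $\phi\perp H^{2+}_{A_\infty}$. Then
$$\|\phi\|\le C\|D_{A_\infty}^*F^+\|\le C\big(v+t^{-1/2}\sqrt f\,\big).$$
Since $F^+=D^+_{A_\infty}b+(b\wedge b)^+$, we have $\|\omega\|^2=(\omega,b\wedge b)$. Using (\ref{comm}),
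$$f=(F^+,b\wedge b)-(\phi,b\wedge b)+\|\phi\|^2\le\frac{\|F^+\|_\infty}{\sqrt3}\,\ell^2+Ct^{-1/2}\ell\|\phi\|+\|\phi\|^2.$$
By Young's inequality, there is $0<\gamma<1/8$ such that for large $t$
\begin{equation}\label{reverse}
f\le\frac\gamma t\,\ell^2+Cv^2.
\end{equation}
Because $\gamma<1/8$, we can choose $0<p<1/2$ with $p^2>(2p+1)\gamma$. Let
$$W=t^{2p+1}f-p\,t^{2p}\ell^2.$$
From $f'=-v^2$, $\ell'=-v$ and (\ref{reverse}), we compute
$$W'\le-t^{2p-1}\Big[\Big(1-\frac Ct\Big)(tv)^2-2p\,(tv)\,\ell+\big(2p^2-(2p+1)\gamma\big)\ell^2\Big].$$
The quadratic form in brackets is positive for large $t$. Since $W=O(t^{2p-1})\to0$, it follows that $W\ge0$, that is, $\ell^2/t\le f/p$. As $\gamma<p$, (\ref{reverse}) now gives $f\le Cv^2=-Cf'$. Thus $f$ decays exponentially, and (b) follows from the first inequality in (\ref{length}).
\end{proof}

\section{Bubbling near the minimum energy}

In this section $G$ is connected and $\gothg$ is simple. Let $\jmath:SU(2)\to G$ be the homomorphism associated with a long root. We rescale the inner product on $\gothg$ so that $\jmath_*$ is an isometry. This does not affect the flow, and for $SU(n)$ it changes nothing. Fix an instanton $A_\infty$ on a bundle $E_\infty\to M$, and assume that
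$$H:=H^{2+}_{A_\infty}\ne0.$$

\subsection{The standard instanton}\label{standard}
Identify $\R^4$ with the quaternions. Let $u=x/|x|\in SU(2)$ and $\theta=\jmath_*(u^{-1}du)$, and orient $\R^4$ so that the constant two-form
$$\mu_0=-\tfrac12\,d(r^2\theta)\in\Lambda^2\otimes\gothg$$
is self-dual. We have $|\theta|^2=6/r^2$ and $|\mu_0|^2=12$. The standard instanton of scale $\lambda$ is
$$\beta_\lambda=\psi(r/\lambda)\,\theta,\qquad\beta=\beta_1.$$
It becomes smooth at the origin after the gauge transformation $\jmath(u)$, and smoothness at the origin will always be understood in that gauge. Let $E_m$ be the bundle obtained from $E_\infty$ by regluing over $m$ disjoint balls by $\jmath(u)$. For $SU(n)$, $c_2(E_m)=c_2(E_\infty)+m$.

Under $\jmath$, the Lie algebra splits according to spin as $\gothg_0\oplus\gothg_{1/2}\oplus\gothg_1$, with $\gothg_1=\jmath_*\mathfrak{su}(2)$. For $\zeta\in\gothg_j$ put $\hat\zeta=(1-\psi)^j\zeta$, and extend linearly to $\gothg$. The section $\hat\zeta$ is smooth. It satisfies $\nabla_\beta^*\nabla_\beta\hat\zeta=0$, because $y=(1-\psi)^j$ solves $y''+3y'/r=4j(j+1)\psi^2y/r^2$.

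Let $\cZ\subset\ker\cD_\beta$ be the span of the usual zero modes (cf.~\cite{bcgw})
$$z_0=\partial_\lambda\beta_\lambda|_{\lambda=1}=2\psi(1-\psi)\theta,\qquad\iota_eF_\beta\quad(e\in\R^4),\qquad D_\beta\hat\zeta\quad(\zeta\in\gothg_{1/2}\oplus\gothg_1).$$
The first two types are $L^2$-orthogonal by parity, and both are orthogonal to the third by integration by parts. Thus $\dim\cZ=8+\dim\gothg_{1/2}$, and one computes $\|z_0\|^2=8\pi^2$. The index of $\cD_A$ depends on the bundle only through the term $-2p_1(\gothg_E)$ \cite{ahs}, and each regluing lowers $p_1$ by $4+\frac12\dim\gothg_{1/2}$. So for a connection $A$ on $E_m$,
\begin{equation}\label{index}
\ind\cD_A=\ind\cD_{A_\infty}+m\dim\cZ.
\end{equation}

At infinity, the components of each $z\in\cZ$ are homogeneous of degree $-3$ up to $O(r^{-4})$. We may therefore define $\res z\in(\Lambda^{2+}\oplus\Lambda^0)\otimes\gothg$ by
$$\LA k,\res z\RA=-\lim_{R\to\infty}\int_{|x|=R}\big\LA k,\big(\sqrt2(dr\wedge z)^+,-z(\partial_r)\big)\big\RA\,dS.$$
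This is the boundary term in Green's formula for $\int_{|x|>R}\LA k,\cD z\RA$. For constant $\omega\in\Lambda^{2+}\otimes\gothg$, Stokes's theorem gives
\begin{equation}\label{flux}
\int_{|x|=R}\LA\omega,dr\wedge r^{-2}\theta\RA\,dS=R^{-4}\int_{|x|<R}\LA\omega,d(r^2\theta)\RA\,dx=-\pi^2\LA\omega,\mu_0\RA.
\end{equation}

\begin{lemma}\label{residue}
Suppose that the maximum of $\LA\omega,\cdot\RA$ on the $G$-orbit of $\mu_0$ is attained at $\mu_0$ and equals $2\sigma$. Then
$$\big\LA(\sqrt2\omega,0),\res z\big\RA=\sigma\,(z_0,z)\qquad(z\in\cZ).$$
\end{lemma}

\begin{proof}
The leading term of $z_0$ is $2r^{-2}\theta$, so by (\ref{flux}) both sides equal $8\pi^2\sigma$ for $z=z_0$. For the other two types the right side vanishes. We have $\iota_eF_\beta=O(r^{-4})$. The leading term of $D_\beta\hat\zeta$ is $[r^{-2}\theta,\zeta]$ plus an exact form, and the latter contributes nothing by Stokes's theorem. The left side is then $2\pi^2\LA\omega,[\mu_0,\zeta]\RA$, which vanishes by maximality.
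\end{proof}

\subsection{Balanced configurations}
For $x\in M$, let $\cO_x\subset(\Lambda^{2+}\otimes\gothg_{E_\infty})_x$ be the set of elements equal to $\mu_0$ in some oriented orthonormal frame of $T_xM$ and some $G$-frame of $E_\infty$. These sets form a compact fiber bundle $\cO\to M$. Define $\omega_\mu\in H$, for $\mu\in\cO_x$, and a continuous function $\fs$ on $M\times H$, by
$$(\omega_\mu,\omega)=\LA\mu,\omega(x)\RA\quad(\omega\in H),\qquad\fs(x,\omega)=\max_{\mu\in\cO_x}\LA\mu,\omega(x)\RA.$$
The representation $\Lambda^{2+}\otimes\gothg$ of $SO(4)\times G$ is irreducible, so $\cO_x$ spans the fiber and has mean zero. Hence $\fs(x,\omega)>0$ whenever $\omega(x)\ne0$.

The solution we seek will have $F^+\approx\xi/t$ for some $\xi\in H$, and bubbles of scale $l_it^{-\sigma_i}$. The next lemma provides these data.

\begin{lemma}\label{balanced}
For every $m\ge1$ there exist $0\ne\xi\in H$, distinct points $x_1,\ldots,x_m$, elements $\mu_i\in\cO_{x_i}$, numbers $l_i,\sigma_i>0$, and $0<\epsilon<1/100$, such that
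\begin{equation}\label{balance}
\LA\mu_i,\xi(x_i)\RA=\fs(x_i,\xi)=2\sigma_i,\qquad\xi=\pi^2\sum_{\sigma_i=1/2}l_i^2\,\omega_{\mu_i},
\end{equation}
and each $\sigma_i$ either equals $\frac12$ or lies in $(\frac12+2\epsilon,\frac12+3\epsilon)$. If $m=1$, then $\sigma_1=\frac12$, and $x_1$ can be any point at which some element of $H$ is nonzero.
\end{lemma}

\begin{proof}
Let $U$ be a ball on which some element of $H$ has no zeros. For $X=(x_1,\ldots,x_m)\in U^m$, put
$$N(X)=\min\{\|\omega\|\mid\omega\in H,\ \fs(x_i,\omega)\ge1\text{ for all }i\}.$$
This is continuous, since $1/N(X)=\max_{\|\omega\|=1}\min_i\fs(x_i,\omega)$. Suppose that the $x_i$ are distinct. Let $\xi$ be a minimizer, and let $\mu_i$ realize $\fs(x_i,\xi)$. Then $\xi$ also has least norm in the polyhedron $\{\omega\mid(\omega_{\mu_i},\omega)\ge1\}$, so
$$\xi=\sum c_i\,\omega_{\mu_i},\qquad c_i\ge0,\qquad c_i=0\text{ unless }\fs(x_i,\xi)=1.$$
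If every $c_i$ is positive, we take $\pi^2l_i^2=c_i$ and are done. This settles the case $m=1$.

Suppose next that, for some such $X$ and $\xi$, the function $\fs(\cdot,\xi)$ exceeds $1$ somewhere on $M$. As $M$ is connected, the open set $\{1+4\epsilon<\fs(\cdot,\xi)<1+6\epsilon\}$ is nonempty for small $\epsilon$. We keep the points with $c_i>0$. We replace the others by distinct points of this open set, with maximizing $\mu_i$ and $l_i=1$.

In the remaining case, $\fs(\cdot,\xi)\le1$ on $M$ for every such $X$ and $\xi$. Then each $\mu_i$ maximizes $(\omega_\mu,\xi)$ over all of $\cO$, with value $1$. It follows that $(c_i,\mu_i)$ is a critical point of the smooth function
$$2\sum c_i-\Big\|\sum c_i\,\omega_{\mu_i}\Big\|^2$$
on $\R^m\times\cO^m$. Since $\|\xi\|^2=\sum c_i$, the critical value is $N(X)^2$. The tuples of distinct points form a connected dense subset of $U^m$, so by Sard's theorem $N$ is constant on $U^m$. Evaluating on the diagonal gives $\|\omega_\mu\|\le1/N$ for all $\mu$ over $U$. Equality therefore holds in $1=(\omega_{\mu_i},\xi)\le\|\omega_{\mu_i}\|N\le1$, and $\omega_{\mu_i}=\xi/N^2$ for every $i$. We may take $\pi^2l_i^2=N^2/m$.
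\end{proof}

Fix such a configuration. Put $\lambda_i(t)=l_it^{-\sigma_i}$, and let $q\in(\frac12+3\epsilon,\frac12+4\epsilon)$ be an exponent to be chosen below. We will use that
\begin{equation}\label{exponents}
\tfrac12\le\sigma_i<q<\tfrac34,\qquad 2\sigma_i>\tfrac12+q\quad\text{if }\sigma_i\ne\tfrac12.
\end{equation}

\subsection{The approximate solution}
On disjoint balls about the $x_i$, choose normal coordinates and radially parallel frames in which $\mu_i=\mu_0$. Then $A_\infty=d+\Gamma$, with $\Gamma=O(r)$. On the $i$'th ball we write $\lambda=\lambda_i$ and $\varrho=r+\lambda$. Let $\chi(r)$ be a fixed cutoff, supported in the ball and equal to $1$ near its center. Let $\eta=\eta_1(r/\lambda)$ vanish for $r\le\lambda$ and equal $1$ for $r\ge2\lambda$, and extend it by $1$ to $M$. For large $t$, define a smooth connection on $E_m$ by
$$\bar A(t)=d+\eta\Gamma+\chi\beta_\lambda$$
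on the balls, and $\bar A=A_\infty$ elsewhere. We identify $E_m$ with $E_\infty$ away from the $x_i$, and write
$$\cD=\cD_{\bar A},\qquad\bar\Phi=(\sqrt2F^+_{\bar A},0),\qquad\|\Upsilon\|_*=\|\Upsilon\|_4+\|\nabla_{\bar A}\Upsilon\|.$$

For a one-form $z$ on $\R^4$, let $z^{(i)}$ be the form on the $i$'th ball with components $\chi\lambda^{-2}z(x/\lambda)$. Let $Z_1,\ldots,Z_d$ be the list of the \emph{inner modes} $z^{(i)}$ and the \emph{outer modes} $\eta a$, where $z$ and $a$ run through orthonormal bases of $\cZ$ and $H^1_{A_\infty}$, and $1\le i\le m$.

Let $\cK=\ker\cD_{A_\infty}^*=H\oplus H^0_{A_\infty}$, and $k_0=(\sqrt2\xi,0)\in\cK$. For $k\in\cK$, regard $k(x_i)$ as a constant section on the $i$'th ball, and set
$$\tilde k=k+\chi\Big(\widehat{k(x_i)}(x/\lambda)-k(x_i)\Big)-(1-\eta)\big(k-k(x_i)\big)$$
there, and $\tilde k=k$ elsewhere. These are smooth sections associated with $E_m$. They form a space $\tilde\cK$, which depends on $t$.

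\begin{lemma}\label{approx}
Let $k\in\cK$ be fixed. The following hold as $t\to\infty$.
\begin{itemize}
\item[(a)] The quantities $\|\bar\Phi\|_\infty$, $\|\tilde k\|_\infty$, $t\|\partial_t\tilde k\|_\infty$ and $t\|\partial_tZ_j\|$ are bounded. Moreover $(Z_j,Z_l)\to\delta_{jl}$, $\|\cD Z_j\|\to0$, and
$$\|\bar\Phi\|+\|\tilde k-k\|\le Ct^{-1}\log t,\qquad\|F_{\bar A}\|_\infty=o(t^{2q}).$$
\item[(b)] If $b=\cD^*\tilde k$ or $b=t\,\partial_t\bar A$, then for every $\Upsilon$
$$\|b\|\le Ct^{-1/2},\qquad\|b\|_4\le C,\qquad|(b,\cD^*\Upsilon)|\le Ct^{-q}\|\Upsilon\|_*.$$
\item[(c)] $(\bar\Phi,\tilde k)=t^{-1}(k_0,k)+o(t^{-1/2-q})$.
\item[(d)] $t^{-1}(\tilde k_0,\cD Z_j)+(\partial_t\bar A,Z_j)=o(t^{-1-q})$.
\item[(e)] Each of $t^{1/2}(\tilde k,\cD Z_j)$, $t(Z_l,\partial_tZ_j)$ and $(\tilde k,Q(Z_l,Z_j))$ has a finite limit.
\end{itemize}
\end{lemma}

\begin{proof}
All errors are supported in the balls. Where $\chi=1$, we have $\cD-\cD_{\beta_\lambda}=O(r^2)\nabla_{\beta_\lambda}+O(r)$, with $\cD_{\beta_\lambda}$ the Euclidean operator. Where $r\ge2\lambda$, we have $\cD-\cD_{A_\infty}=O(\lambda^2r^{-3})$. The same is true of the adjoints. Using also $|F_{\beta_\lambda}|\le C\lambda^2\varrho^{-4}$ and $k-k(x_i)=O(r)$, we find
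\begin{equation}\label{pointwise}
\begin{aligned}
|\bar\Phi|+|\tilde k-k|&\le C\lambda^2\varrho^{-2},&\qquad|\cD(\eta a)|&\le C\lambda^2\varrho^{-3},\\
|z^{(i)}|+t|\partial_tz^{(i)}|&\le C\lambda\varrho^{-3},&|\cD z^{(i)}|&\le C\lambda\varrho^{-2}.
\end{aligned}
\end{equation}
The second line holds for any $z\in\ker\cD_\beta$ with $|z|+r|\nabla_\beta z|=O(r^{-3})$. Together with $|F_{\bar A}|\le C\lambda^{-2}$ and $t|\dot\lambda|\le\lambda$, these bounds give (a).

By the same comparisons, both choices of $b$ have the form
\begin{equation}\label{bform}
b=\lambda z^{(i)}+O(\lambda^2\varrho^{-2}),
\end{equation}
with $z=\cD_\beta^*\widehat{k(x_i)}$ and $z=-\sigma_iz_0$ respectively. In the first case $\cD_\beta z=0$ because $\cD_\beta\cD_\beta^*=\nabla_\beta^*\nabla_\beta$. Thus $|b|\le C\lambda^2\varrho^{-3}$, which gives the first two bounds in (b). For the third, integrate the term $\lambda z^{(i)}$ by parts and use $\|\lambda^2\varrho^{-2}\|\le Ct^{-1}\log t$.

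We next show that
\begin{equation}\label{pairings}
\begin{split}
(\tilde k,\cD z^{(i)})&=\lambda_i\LA k(x_i),\res z\RA+O(t^{-3/4})\qquad(z\in\cZ),\\
(\tilde k,\bar\Phi)&=\sqrt2\pi^2\sum\lambda_i^2\LA k^+(x_i),\mu_i\RA+O(t^{-5/4}),
\end{split}
\end{equation}
where $k^+\in H$ is the first component of $k$. In the first integral, the region $r\le\sqrt\lambda$ contributes $O(\lambda^2)$. On $r\ge\sqrt\lambda$, we may replace $\tilde k$ by $k$ and $\cD$ by $\cD_{A_\infty}$, again with error $O(\lambda^2)$. As $\cD^*_{A_\infty}k=0$, only the boundary term at $r=\sqrt\lambda$ remains, and it equals $\lambda\LA k(x_i),\res z\RA+O(\lambda^{3/2})$. In the second integral, the region $r\le\sqrt\lambda$ contributes $O(\lambda^3)$. Outside it, $F^+_{\bar A}=D^+_{A_\infty}(\chi\beta_\lambda)+O(\lambda^4r^{-6})$ and $\beta_\lambda=\lambda^2r^{-2}\theta+O(\lambda^4r^{-5})$. The boundary term is evaluated by (\ref{flux}), and the total error is $O(\lambda^{5/2})$.

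Now (c) follows from (\ref{pairings}), (\ref{balance}) and (\ref{exponents}). For an inner mode, (\ref{pairings}) and Lemma \ref{residue} give
$$t^{-1}(\tilde k_0,\cD z^{(i)})=t^{-1}\sigma_i\lambda_i(z_0,z)+O(t^{-7/4}).$$
By (\ref{bform}), $(\partial_t\bar A,z^{(i)})$ is the negative of this, to the same accuracy. For an outer mode, both terms in (d) are $O(t^{-2})$, since $\|\lambda^2\varrho^{-3}\|_1\le C\lambda^2$. This proves (d), and the same estimates give the first limit in (e).

For two inner modes at the same point, the other two limits exist by dilation and dominated convergence. For two outer modes they exist by bounded convergence. In all other cases they are zero, because the supports are disjoint, or one factor is bounded and the other tends to zero in $L^1$.
\end{proof}

\begin{lemma}\label{linear}
For large $t$, every $\Upsilon\perp\tilde\cK$ and every one-form $\alpha$ satisfy
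\begin{gather}
\|\Upsilon\|_*\le C\|\cD^*\Upsilon\|,\label{poincare}\\
\Big\|\alpha-\sum(\alpha,Z_j)Z_j\Big\|\le C\|\cD\alpha\|_{4/3}+o(1)\|\alpha\|.\label{dual}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{sob2}), it suffices for (\ref{poincare}) to bound $\|\Upsilon\|$. Suppose that $t_n\to\infty$, $\|\Upsilon_n\|=1$ and $\|\cD^*\Upsilon_n\|\to0$. Then $\|\Upsilon_n\|_*$ is bounded. A subsequence converges in $L^2_{loc}$ away from the $x_i$, and by the $L^4$ bound it converges in $L^2(M)$. The limit $\Upsilon$ lies in $L^4$ and solves $\cD^*_{A_\infty}\Upsilon=0$ away from the $x_i$, hence on $M$. It has norm one and is orthogonal to $\cK$, which is absurd.

By (\ref{poincare}), $\cD\cD^*$ has at most $\dim\cK$ eigenvalues below some $c>0$. So $\cD^*\cD$ has at most $\dim\cK+\ind\cD$ of them, and this number is $d$ by (\ref{index}). Let $\Pi$ be the corresponding spectral projection. The $Z_j$ are asymptotically orthonormal and $\|\cD Z_j\|\to0$, so $\Pi$ differs from $\sum(\cdot,Z_j)Z_j$ by $o(1)$ in operator norm. Write $(1-\Pi)\alpha=\cD^*\Psi$, with $\Psi$ in the spectral subspace of $\cD\cD^*$ for $[c,\infty)$. Then $\|\Psi\|_4\le C\|\cD^*\Psi\|$ by (\ref{sob2}), and
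$$\|(1-\Pi)\alpha\|^2=(\cD\alpha,\Psi)\le C\|\cD\alpha\|_{4/3}\|(1-\Pi)\alpha\|.$$
This gives (\ref{dual}).
\end{proof}

\subsection{The gauge-fixed flow}
Using Lemma \ref{approx}(e), define $k_1,\ldots,k_d\in\cK$ and a constant $d\times d$ matrix $L$ by
\begin{gather*}
(k_j,k)=\lim_{t\to\infty}t^{1/2}(\tilde k,\cD Z_j)\qquad(k\in\cK),\\
L_{jl}=-(k_j,k_l)+\lim_{t\to\infty}\Big(t(Z_l,\partial_tZ_j)-\big(\tilde k_0,Q(Z_l,Z_j)\big)\Big).
\end{gather*}
Since $L$ does not depend on $q$, we may now fix $q$ so that no eigenvalue of $L$ has real part $-q$. Nothing else about $L$ will be needed. Split $\R^d=V_s\oplus V_u$ according to whether the real parts are less or greater than $-q$. For some $\gamma>0$ and all $\tau\ge1$,
\begin{equation}\label{dichotomy}
\|\tau^L|_{V_s}\|\le C\tau^{-q-\gamma},\qquad\|\tau^{-L}|_{V_u}\|\le C\tau^{q-\gamma}.
\end{equation}

For a connection $A=\bar A+\alpha$ on $E_m$, put
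\begin{equation}\label{phi}
\Phi=(\sqrt2F_A^+,D_A^*\alpha)=\bar\Phi+\cD\alpha+\tfrac12Q(\alpha,\alpha),\qquad y_j=(\alpha,Z_j).
\end{equation}
Let $T$ be large. Choose a smooth $\varphi(t)$ with $\varphi(T)=0$, $\varphi=1$ on $[2T,\infty)$, and $0\le\varphi'\le2/T$. For $p\in V_u$ with $|p|\le T^{-q}$, we solve
\begin{equation}\label{forced}
\partial_tA=-\cD_A^*\Phi+h,\qquad A(T)=\bar A(T),\qquad h=\varphi'(t)\sum_j\big((t/T)^Lp\big)_jZ_j.
\end{equation}
Note that $\|h\|\le Ct^{-1-q}$. For $t\ge2T$ the equation reads $\partial_tA=-D_A^*F_A-D_AD_A^*\alpha$. This is the DeTurck form of the Yang-Mills flow, and a smooth time-dependent gauge transformation turns it into the flow itself (\cite{instantons}, \S1.7).

For a small constant $\epsilon_1$, let
$$n(t)=\sup_{T\le s\le t}\max\big(s^q\|\alpha(s)\|,\ \epsilon_1^{-1}\|\alpha(s)\|_4\big).$$
Equation (\ref{forced}) is a semilinear heat equation for $\alpha$, with nonlinearity $\alpha\#\nabla\alpha+\alpha\#\alpha\#\alpha$. Pair it with $|\alpha|^6\alpha$, and use $\int|\alpha|^{10}\le\|\alpha\|_4^2\,\||\alpha|^4\|_4^2$ and the Sobolev inequality. This shows that the subcritical norm $\|\alpha\|_8$ cannot blow up in finite time while $\|\alpha\|_4\le2\epsilon_1$. Hence the solution remains smooth, and depends continuously on $p$, as long as $n(t)\le2$.

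Below, $o(1)$ is a quantity bounded by a function of $t$ which tends to zero and is independent of $T$ and $p$.

\begin{prop}\label{apriori}
If $\epsilon_1$ is small and $T$ is large, then on the interval $I=\{t\mid n(t)\le2\}$ we have
\begin{gather}
\|\Phi-t^{-1}\tilde k_0\|\le C\big(t^{-1/2-q}+e^{-c(t-T)}T^{-1}\log T\big),\label{phiest}\\
\|\alpha\|_*=o(1),\qquad\Big\|\alpha-\sum y_jZ_j\Big\|=o(t^{-q}),\label{alphaest}\\
\dot y=t^{-1}Ly+\varphi'(t)(t/T)^Lp+R,\qquad\int_{[t,2t]\cap I}|R|\,ds=o(t^{-q}).\label{ode}
\end{gather}
\end{prop}

\begin{proof}
Decompose $\Phi=\tilde k+\Upsilon$, with $k=k(t)\in\cK$ and $\Upsilon\perp\tilde\cK$. Pairing (\ref{phi}) with $\tilde k'$, for $k'\in\cK$ of unit norm, gives
\begin{equation}\label{kid}
(\tilde k,\tilde k')=(\bar\Phi,\tilde k')+(\alpha,\cD^*\tilde k')+O(t^{-2q}).
\end{equation}
By Lemma \ref{approx}(a)--(c), $k=t^{-1}k_0+O(t^{-1/2-q})$. In particular $\|k\|\le C/t$.

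We turn to $\Upsilon$. For small $\epsilon_1$, (\ref{poincare}) implies $\|\Upsilon\|_*\le C\|\cD_A^*\Upsilon\|$. Writing $\dot A=\partial_tA$, we have
\begin{gather*}
\partial_t\Phi=\cD_A\dot A-\Big(0,\ D_A^*\partial_t\bar A+\sum_l[\dot A_l,\alpha_l]\Big),\\
\dot A=-\cD_A^*\Upsilon-\cD^*\tilde k+e,\qquad\|e\|=\|\alpha\#\tilde k+h\|\le Ct^{-1-q}.
\end{gather*}
The part of $\partial_t\tilde k$ which involves $\dot k$ is orthogonal to $\Upsilon$, and the rest is $O(t^{-2})$. If $\Upsilon^0$ is the second component of $\Upsilon$, it follows that
\begin{equation*}
\begin{split}
\frac12\frac d{dt}\|\Upsilon\|^2+\|\cD_A^*\Upsilon\|^2={}&-(\cD^*\tilde k,\cD_A^*\Upsilon)-\big(\partial_t\bar A,\cD_A^*(0,\Upsilon^0)\big)+(e,\cD_A^*\Upsilon)\\
&-\sum_l\big([\dot A_l,\alpha_l],\Upsilon^0\big)+O(t^{-2}\|\Upsilon\|).
\end{split}
\end{equation*}
The last bound in Lemma \ref{approx}(b) remains true with $\cD_A^*$ in place of $\cD^*$, since the difference is at most $C\|b\|_4\|\alpha\|\|\Upsilon\|_4$. So the first three terms on the right are bounded by $Ct^{-1-q}\|\Upsilon\|_*$. The fourth is bounded by
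$$C\Big(\|\cD^*\tilde k\|_4\|\alpha\|+\big(\|\cD_A^*\Upsilon\|+\|e\|\big)\|\alpha\|_4\Big)\|\Upsilon\|_4\le C\big(t^{-1-q}+\epsilon_1\|\cD_A^*\Upsilon\|\big)\|\Upsilon\|_*.$$
For small $\epsilon_1$, we conclude that
$$\frac d{dt}\|\Upsilon\|^2+c\|\Upsilon\|_*^2\le Ct^{-2-2q}.$$
Since $\|\Upsilon(T)\|\le\|\bar\Phi(T)\|$, integration gives
\begin{equation}\label{upsilon}
\|\Upsilon(t)\|+\int_{[t,t+1]\cap I}\|\Upsilon\|_*\,ds\le C\big(t^{-1-q}+e^{-c(t-T)}T^{-1}\log T\big).
\end{equation}
This proves (\ref{phiest}), and shows that $\|\Phi\|\le Ct^{-1}\log t$.

By (\ref{phi}), we now have
$$\|\cD\alpha\|\le o(1)+C\|\alpha\|_4^2,\qquad\|\cD\alpha\|_{4/3}\le o(t^{-q})+C\|\alpha\|\|\alpha\|_4.$$
The first bound, with (\ref{sob1}) and $\|F_{\bar A}\|_\infty=o(t^{2q})$, gives $\|\alpha\|_*\le o(1)+C\epsilon_1\|\alpha\|_*$. Thus $\|\alpha\|_*=o(1)$. The second bound and (\ref{dual}) then complete the proof of (\ref{alphaest}).

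Substituting (\ref{alphaest}) into (\ref{kid}), we obtain the sharper expansion
$$k=t^{-1}k_0+t^{-1/2}\sum_{l=1}^dy_lk_l+o(t^{-1/2-q}).$$
On the other hand, (\ref{forced}) gives
$$\dot y_j=-(\tilde k,\cD Z_j)-(\partial_t\bar A,Z_j)-\big(\tilde k,Q(\alpha,Z_j)\big)+(\alpha,\partial_tZ_j)+(h,Z_j)-(\Upsilon,\cD_AZ_j).$$
By Lemma \ref{approx}(d) and (e), the first two terms add up to $-t^{-1}\sum_l(k_j,k_l)y_l+o(t^{-1-q})$. In the next two we may replace $k$ by $t^{-1}k_0$ and $\alpha$ by $\sum y_lZ_l$, with error $o(t^{-1-q})$. These four terms therefore contribute $t^{-1}(Ly)_j+o(t^{-1-q})$. The fifth is $\varphi'((t/T)^Lp)_j+o(t^{-1-q})$. The last is bounded by
$$C\|\Upsilon\|_4\big(\|\cD Z_j\|+\|\alpha\|_4\big)=o(1)\|\Upsilon\|_*.$$
By (\ref{upsilon}), the integral of $\|\Upsilon\|_*$ over $[t,2t]\cap I$ is $O(t^{-q})$, and (\ref{ode}) follows.
\end{proof}

\subsection{Existence of bubbling solutions}

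\begin{thm}\label{bubbling}
Let $G$ be compact and connected with simple Lie algebra. Let $A_\infty$ be an instanton on a $G$-bundle $E_\infty\to M$, with $H^{2+}_{A_\infty}\ne0$. For every $m\ge1$ there are distinct points $x_1,\ldots,x_m$ and a solution of the Yang-Mills flow on $E_m$ with the following properties.
\begin{itemize}
\item[(a)] Uhlenbeck limits exist, all of them are gauge-equivalent to $A_\infty$, and
$$|F(t)|^2dV\rightharpoonup|F_{A_\infty}|^2dV+8\pi^2\sum\delta_{x_i}\qquad(t\to\infty).$$
\item[(b)] $t\|F^+(t)\|_\infty\to\|\xi\|_\infty$, where $\xi$ is as in Lemma \ref{balanced}.
\item[(c)] If $m=1$, then $x_1$ can be any point at which some element of $H^{2+}_{A_\infty}$ is nonzero, and $ct\le\|F(t)\|_\infty\le Ct$ for large $t$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\vartheta$ be a continuous cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. On the ball $\{p\in V_u\mid|p|\le T^{-q}\}$, define
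$$\mathcal F(p)=-\int_I\vartheta(n(s))\,(s/T)^{-L}R_u(s)\,ds,$$
where subscripts denote components in $V_s\oplus V_u$. The integrand, extended by zero beyond $I$, is continuous in $(p,s)$. By (\ref{dichotomy}) and (\ref{ode}), the integral converges uniformly in $p$ and is $o(T^{-q})$. For large $T$, Brouwer's theorem therefore gives a fixed point $p=\mathcal F(p)=o(T^{-q})$.

For this $p$, and as long as $n(t)\le1$, the solution of (\ref{ode}) with $y(T)=0$ is
$$y(t)=\int_T^t(t/s)^LR_s\,ds+(\varphi(t)-1)(t/T)^Lp-\int_{I\cap[t,\infty)}\vartheta(n(s))\,(t/s)^LR_u\,ds.$$
Each term is $o(t^{-q})$. By (\ref{alphaest}), $n(t)\le1$ thus implies $n(t)\le1/2$, if $T$ is large. Since $n(T)=0$, the solution exists for all $t\ge T$ and $I=[T,\infty)$. From time $2T$ on it is gauge-equivalent to a Yang-Mills flow. The assertions are invariant under gauge transformations and time translation, so we verify them for $A(t)$.

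By (\ref{phiest}), $t^2|F^+(t)|^2\to|\xi|^2$ in $L^1$. In particular $\liminf t\|F^+\|_\infty\ge\|\xi\|_\infty$, and (R3) applies from some time on. As $F^+$ is bounded, (\ref{bochner}) gives $|F^+(t)|^2\le e^{Cs}e^{s\Delta}|F^+(t-s)|^2$ for each $s>0$. Hence $\limsup t^2\|F^+\|_\infty^2\le e^{Cs}\|\xi\|_\infty^2$, and letting $s\to0$ proves (b).

By (\ref{alphaest}), $\|F_A-F_{\bar A}\|\to0$, which gives the limit of the energy measures. Also $A(t)\to A_\infty$ in $L^4_{loc}$ away from the $x_i$. Suppose that $u_j(A(t_j))$ converges to an Uhlenbeck limit $A'$. Then the $u_j$ are locally bounded in $L^4_1$ away from finitely many points, and a weak limit $u$ satisfies $u(A_\infty)=A'$. Being bounded and parallel for a smooth connection, $u$ extends smoothly over $M$. This proves (a).

If $m=1$, then at late times all balls of radius $ct^{-1/2}$ have energy below $\epsilon_0$, while the energy of $B_{\lambda_1}(x_1)$ is bounded away from zero. With (R1), this proves (c).
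\end{proof}

\begin{cor}\label{iff}
Let $G$ be as above, let $A_\infty$ be any instanton on a $G$-bundle $E_\infty\to M$, and let $m\ge1$. The following are equivalent.
\begin{itemize}
\item[(i)] $H^{2+}_{A_\infty}=0$.
\item[(ii)] Every solution with $\|F^+(0)\|<\delta$ which has $A_\infty$ as an Uhlenbeck limit converges smoothly.
\item[(iii)] No solution on $E_m$ with $\|F^+(0)\|<\delta$ has $A_\infty$ as an Uhlenbeck limit.
\end{itemize}
\end{cor}

\begin{proof}
That (i) implies (ii) is Corollary 3.8 of \cite{instantons}. Next, (ii) implies (iii) because $E_m\not\cong E_\infty$. If (i) fails, the solution of Theorem \ref{bubbling}, started at a late time, violates (iii).
\end{proof}

In particular, suppose that $b^+(M)>0$, and take $A_\infty$ to be the product connection. Then for every metric, every $SU(2)$-bundle with $c_2\ge1$ carries a solution of arbitrarily small self-dual energy which loses all of its energy to bubbles.

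\begin{cor}\label{sharp}
The constant $2\sqrt3$ in Theorem \ref{growth} cannot be lowered, and each part of Theorem \ref{thresholds} fails if equality is allowed.
\end{cor}

\begin{proof}
Let $M$ be a flat torus, $G=SU(2)$, and $A_\infty$ the product connection. Then $H$ consists of the constant forms. For $m=1$, (\ref{balance}) gives $\xi=\mu_1/|\mu_1|^2$, so $|\xi|=1/\sqrt{12}=\sqrt3/6$. The solution of Theorem \ref{bubbling} bubbles, has $\Lambda=\sqrt3/6$, and satisfies
$$\|F(t)\|_\infty\ge ct=\exp\Big(\big(2\sqrt3+o(1)\big)\int_0^t\|F^+\|_\infty\,ds\Big).$$
On the trivial bundle, with $\mathfrak{su}(2)$ identified with the imaginary quaternions,
$$A(t)=d+\frac{\mathbf i\,dx^1+\mathbf j\,dx^2+\mathbf k\,dx^3}{4\sqrt{1+t}}$$
solves $\partial_tA_j=\sum_i[A_i,[A_i,A_j]]$, which is the flow for constant connections. It has $|F^+|=\sqrt3/(8(1+t))$. So $\Lambda=\sqrt3/8$, and the convergence is not exponential.
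\end{proof}

\begin{rmk}
For $m\ge2$, the points $x_i$ in Theorem \ref{bubbling} are supplied by Lemma \ref{balanced}. We do not know whether they can be prescribed arbitrarily, nor whether Theorem \ref{growth} holds with $\epsilon=0$.
\end{rmk}

\end{document}
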